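\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{\bf Lemma}
\newtheorem{defn}{\bf Definition}
\newtheorem{thm}{\bf Theorem}
\newtheorem{prop}{\bf Proposition}
\newtheorem{rem}{\bf Remark}
\newcommand{\Ru}{\mathcal{R}^u}
\newcommand{\CN}{\mathcal{CN}}

\begin{document}

\title{A Short Proof of the Constant-Gap Capacity Theorem for the MIMO Interference Channel and of its Reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karmakar and Varanasi showed that explicit Gaussian superposition codes come within a constant gap of an explicit outer bound on the capacity region of the two-user multi-input multi-output (MIMO) Gaussian interference channel, for all antenna numbers and channel matrices. A short, self-contained proof is given here. The rate at which a code leaks information to the unintended receiver is kept as a variable in the converse, where it plays the part of the public rate. The converse and the decoding condition then become the same inequality, indexed by two bits, with right-hand sides that are compared by an eigenvalue bound. No earlier inner or outer bound is invoked. The proof gives the private and public sub-rates in closed form, and it attains the smaller of the two gaps of Karmakar and Varanasi with one input distribution instead of three. Reciprocity follows by transposing a block matrix.
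\end{abstract}

\begin{IEEEkeywords}
Capacity, constant gap, interference channel, MIMO, rate splitting, reciprocity.
\end{IEEEkeywords}

\section{Introduction}

The two-user interference channel (IC) is the smallest network in which independent links disturb one another. Its capacity region is known in special cases, among them strong interference \cite{Sato,HK} and a class of deterministic channels \cite{EC}. The standard inner bound is that of Han and Kobayashi (HK) \cite{HK}, in which each message has a private and a public part. Chong et al.\ \cite{CMG} gave that bound its compact description.

Etkin, Tse and Wang \cite{ETW} approximated the capacity region of the scalar Gaussian IC to within one bit. Telatar and Tse \cite{TT} extended the approximation to a class that contains the MIMO IC, with bounds that are unions over input distributions; see also \cite[Ch.~6]{EK}. Karmakar and Varanasi \cite{KV} made the MIMO result explicit. They gave an outer bound of seven log-determinant inequalities, a Gaussian input distribution that comes within $(n_1,n_2)$ bits of it, and a choice among three distributions that comes within $(n_1^*,n_2^*)$ bits, where $n_i^*\le n_i$. They also showed that reversing the channel changes its capacity region by at most a constant.

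These proofs compare the inner and outer bounds in the $(R_1,R_2)$ plane. The sub-rates are first removed from the HK conditions by Fourier--Motzkin elimination, and the surviving inequalities are then matched with genie-aided converses. The proof in \cite{KV} takes the converses from \cite{TT} and optimizes them over input distributions. It takes the elimination from \cite{CMG}, together with a further lemma that disposes of two unmatched inequalities. Raja, Prabhakaran and Viswanath \cite{RPV} avoid explicit elimination for compound channels by working with the linear program for the support function of the inner bound.

In this paper the bounds are compared before anything is eliminated. We show that every reliable code comes with two numbers $w_1,w_2$, its leakage rates, such that
\[
R_i-s\,w_i+t\,w_j\le f_i(s,t),\qquad s,t\in\{0,1\},\quad \{i,j\}=\{1,2\},
\]
for an explicit log-determinant $f_i$. If $w_1,w_2$ are read as public rates, the left-hand side is the exponent of the number of wrong candidates of one type at receiver $i$. Each entropy bound is thus paired with one error event, and all eight pairs are handled by one computation. A closed formula for $w_i$ connects these inequalities with the polygon of \cite{KV}. We obtain the gap $(n_1^*,n_2^*)$ with a single distribution, a point left open at the end of \cite[Sec.~III-C]{KV}.

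Several ideas used here are due to others. The outer bound, the covariance matrices and the gap constants are those of \cite{KV}, and the side information in the converse is that of \cite{EC,ETW,TT}. The closest precedents for our converse are \cite{BT} and \cite{BE}. Bresler and Tse \cite{BT} show, for the scalar deterministic model, that any code has common and private rates obeying separate constraints at each receiver; their passage to the scalar Gaussian IC costs $42$ bits. Bandemer and El Gamal \cite{BE} study the leakage rate of a single transmitter under the name \emph{disturbance}, bound the difference between rate and disturbance, and note the link with HK coding. The codebook and the non-unique decoder are those of \cite{CMG}. Letting error events guide the converse, and imposing a decoding constraint only when the rate it protects is positive, both come from \cite{RPV}. What is added here is the two-bit form of the converse for the Gaussian MIMO IC and the short route from it to the theorems of \cite{KV}.

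Section~\ref{sec:model} describes the channel. Section~\ref{sec:gap} proves the outer bound, the inner bound, the gap and reciprocity, and Section~\ref{sec:conc} concludes. Appendix~\ref{app:code} contains the random coding argument. Appendix~\ref{app:orig}, which the proof does not use, translates the result into the particular rate regions named in \cite{KV}.

\emph{Notations:} Throughout, $\{i,j\}=\{1,2\}$ and $s,t\in\{0,1\}$. Logarithms are to base $2$, and $x^+=\max\{x,0\}$. We write $A^T$ for the transpose, $A^\dagger$ for the conjugate transpose and $\preceq$ for the positive semidefinite order. The zeroth power of a square matrix is the identity $I$. The circularly symmetric Gaussian law with covariance $Q$ is $\CN(0,Q)$, and $X^n$ is a block of $n$ letters.

\section{Channel Model and Preliminaries}
\label{sec:model}

Transmitter $i$ has $M_i$ antennas and receiver $i$ has $N_i$. In each channel use,
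\begin{equation}
Y_i=D_iX_i+G_jX_j+Z_i,
\end{equation}
where the noises $Z_i\sim\CN(0,I)$ are independent across receivers and time. The direct matrix $D_i\in\mathbb{C}^{N_i\times M_i}$ and the cross matrix $G_i\in\mathbb{C}^{N_j\times M_i}$ are fixed and arbitrary, with ranks $m_{ii}$ and $m_{ij}$. In the notation of \cite{KV}, $D_i=\sqrt{\rho_{ii}}H_{ii}$ and $G_i=\sqrt{\rho_{ij}}H_{ij}$.

The messages are independent and uniform, and every codeword of length $n$ has energy at most $n$. (The converse uses this constraint only on average over the messages, so either convention may be adopted.) The capacity region $\mathcal{C}$ is the closure of the set of rate pairs attainable with vanishing average error probability.

\begin{defn}
\label{def:gap}
A region is \emph{within $(l_1,l_2)$ bits} of a region $\mathcal{R}$ if it contains $((R_1-l_1)^+,(R_2-l_2)^+)$ for every $(R_1,R_2)\in\mathcal{R}$.
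\end{defn}

We use two standard facts. First, if $V_1,\dots,V_n$ are complex random vectors, then
\begin{equation}
\label{eq:maxent}
\frac1n\sum_{k=1}^n \mathrm{Cov}(V_k)\preceq\Sigma\quad\Longrightarrow\quad h(V^n)\le n\log\det(\pi e\Sigma).
\end{equation}
This follows from subadditivity of entropy, the Gaussian maximum entropy property \cite{Telatar}, and the concavity and monotonicity of $\log\det$. Second, if $A\succeq0$ has rank at most $r$ and $M\ge1$, then
\begin{equation}
\label{eq:scale}
\log\det(I+A/M)\ge\log\det(I+A)-r\log M,
\end{equation}
because $1+\lambda/M\ge(1+\lambda)/M$ for each nonzero eigenvalue $\lambda$.

\section{Capacity to Within a Constant Gap}
\label{sec:gap}

The gap constants of \cite{KV} are
\begin{align}
n_i^*&=\min\{N_i,M_1+M_2\}\log\max\{M_1,M_2\}+\hat m_{ji},\qquad \hat m_{ji}=m_{ji}\log(1+1/M_j),\label{eq:nstar}\\
n_i&=\max\{n_i^*,\ m_{ii}\log M_i+m_{ij}\log(M_i+1)+\hat m_{ji}\}.
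\end{align}
All the bounds are expressed through
\begin{equation}
\label{eq:f}
K_i=(I+G_i^\dagger G_i)^{-1},\qquad f_i(s,t)=\log\det\big(I+D_iK_i^sD_i^\dagger+t\,G_jG_j^\dagger\big).
\end{equation}

\subsection{The outer bound}

Abbreviate $d_i=f_i(0,0)$, $a_i=f_i(1,0)$, $g_i=f_i(0,1)$ and $e_i=f_i(1,1)$, and note that $d_i\le g_i$ and $a_i\le e_i$. The region $\Ru$ of \cite[Lemma~1]{KV} is the set of nonnegative pairs that satisfy the seven inequalities
\begin{equation}
\label{eq:seven}
R_i\le d_i,\qquad R_1+R_2\le a_i+g_j,\qquad R_1+R_2\le e_1+e_2,\qquad 2R_i+R_j\le a_i+g_i+e_j .
\end{equation}

\begin{defn}
A real pair $(w_1,w_2)$ is a \emph{split} of the real pair $(R_1,R_2)$ if
\begin{equation}
\label{eq:split}
R_i-s\,w_i+t\,w_j\le f_i(s,t)\qquad\text{for all } i,s,t.
\end{equation}
\end{defn}

\begin{lemma}
\label{lem:split}
A pair has a split if and only if it satisfies \eqref{eq:seven}. In that case a nonnegative split is given by
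\begin{equation}
\label{eq:w}
w_i=\max\{0,\ R_i-a_i,\ R_1+R_2-e_i-a_j\}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Written out for both values of $i$, \eqref{eq:split} says that
\[
R_i\le d_i,\qquad R_i-a_i\le w_i\le g_j-R_j,\qquad w_j+R_i-e_i\le w_i .
\]
The middle condition gives $R_1+R_2\le a_i+g_j$. Adding the last condition for $i=1,2$ gives $R_1+R_2\le e_1+e_2$. Finally, $R_j-e_j\le w_j-w_i\le(g_i-R_i)-(R_i-a_i)$ gives the bound on $2R_i+R_j$.

Conversely, assume \eqref{eq:seven} and define $w_i$ by \eqref{eq:w}, so that $w_i\ge R_i-a_i$. The three entries in \eqref{eq:w} are at most $g_j-R_j$ by the bounds on $R_j$, $R_1+R_2$ and $2R_j+R_i$, respectively. Moreover,
\[
w_j+R_i-e_i=\max\{R_i-e_i,\ R_1+R_2-e_i-a_j,\ R_i-a_i+(R_1+R_2-e_1-e_2)\}\le w_i,
\]
because the first and third entries are at most $R_i-a_i$ and the second occurs in \eqref{eq:w}.
\end{IEEEproof}

\begin{lemma}[Outer bound]
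\label{lem:outer}
$\mathcal{C}\subseteq\Ru$.
\end{lemma}

\begin{IEEEproof}
Take a code of length $n$ with rates $R_1,R_2$ and error probabilities at most $\epsilon$. Put $\bar R_i=(1-\epsilon)R_i-1/n$, and define the leakage rates by
\[
n\,w_i=I\big(X_i^n;(G_iX_i+Z_j)^n\big)=h\big((G_iX_i+Z_j)^n\big)-h(Z_j^n).
\]
We claim that $(w_1,w_2)$ is a split of $(\bar R_1,\bar R_2)$. Lemma~\ref{lem:split} then gives \eqref{eq:seven} for that pair, and letting $n\to\infty$ and $\epsilon\to0$ proves the lemma.

Fix $i,s,t$ and set, letter by letter,
\[
Y=D_iX_i+t\,G_jX_j+Z_i,\qquad S=s\,G_iX_i+Z_j .
\]
Either $Y_i^n=Y^n$, or $Y_i^n$ is $Y^n$ plus a term independent of $(X_i^n,Y^n)$. Fano's inequality and data processing therefore give
\begin{align}
n\bar R_i\le I(X_i^n;Y^n,S^n)&=I(X_i^n;S^n)+h(Y^n|S^n)-h\big((t\,G_jX_j+Z_i)^n\big)\nonumber\\
&=n\,s\,w_i-n\,t\,w_j+h(Y^n|S^n)-h(Z_i^n).\label{eq:fano}
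\end{align}
The first equality holds because $(X_j^n,Z_i^n)$ is independent of $(X_i^n,S^n)$.

To bound $h(Y^n|S^n)$, subtract from $Y$ a fixed linear function of $S$. With $K=K_i^s=(I+s\,G_i^\dagger G_i)^{-1}$ we have $I-sKG_i^\dagger G_i=K$, and so
\[
V:=Y-s\,D_iKG_i^\dagger S=D_iK(X_i-s\,G_i^\dagger Z_j)+t\,G_jX_j+Z_i .
\]
The time-averaged covariance of each input has trace at most $1$, so it is $\preceq I$. By independence, the time-averaged covariance of $V$ is then
\[
\preceq D_iK(I+s\,G_i^\dagger G_i)KD_i^\dagger+t\,G_jG_j^\dagger+I=I+D_iK_i^sD_i^\dagger+t\,G_jG_j^\dagger .
\]
By \eqref{eq:maxent}, $h(Y^n|S^n)\le h(V^n)\le nf_i(s,t)+h(Z_i^n)$. Substituting in \eqref{eq:fano} proves the claim.
\end{IEEEproof}

\subsection{The inner bound from one superposition scheme}

\begin{defn}[Input distribution of \cite{KV}]
\label{def:input}
Under the distribution $P_s$, the input is $X_i=U_i+W_i$, where the private and public signals
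\[
U_i\sim\CN\big(0,K_i/M_i\big),\qquad W_i\sim\CN\big(0,(I-K_i)/M_i\big),\qquad i=1,2,
\]
are mutually independent.
\end{defn}

The scheme draws one public word for each public message and one private word for each whole message, and transmits their sum. Receiver $i$ searches over its own message and the public message of user $j$, but it has to get only its own message right.

A wrong candidate has \emph{type} $(s,t)$, where $s=1$ if its own public part is right and $t=1$ if the public part of user $j$ is wrong. Let $T_{st}$ list the public signals that such a candidate has right. Thus $T_{st}$ contains $W_i$ exactly when $s=1$, and $W_j$ exactly when $t=0$. Put $J_i(s,t)=I(X_i,W_j;Y_i|T_{st})$. Under $P_s$ this is a difference of two Gaussian entropies:
\begin{equation}
\label{eq:J}
J_i(s,t)=\log\det\Big(I+\frac{D_iK_i^sD_i^\dagger}{M_i}+\frac{G_jK_j^{1-t}G_j^\dagger}{M_j}\Big)-\log\det\Big(I+\frac{G_jK_jG_j^\dagger}{M_j}\Big).
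\end{equation}

\begin{lemma}[Inner bound]
\label{lem:inner}
Let the private rates $r_{iu}\ge0$ and public rates $r_{iw}\ge0$ satisfy, for all $i,s,t$,
\begin{equation}
\label{eq:dec}
r_{iu}+(1-s)r_{iw}+t\,r_{jw}\le J_i(s,t)\qquad\text{whenever } r_{iu}+(1-s)r_{iw}>0 .
\end{equation}
Then the scheme achieves $(r_{1u}+r_{1w},\,r_{2u}+r_{2w})$.
\end{lemma}

\begin{IEEEproof}
This is a union bound over the four types, and the proviso records that a message part of rate zero cannot be wrong. The details are in Appendix~\ref{app:code}.
\end{IEEEproof}

\subsection{The constant gap}

\begin{lemma}
\label{lem:gap}
$J_i(s,t)\ge f_i(s,t)-n_i^*$ for all $i,s,t$.
\end{lemma}

\begin{IEEEproof}
Let $A=D_iK_i^sD_i^\dagger+t\,G_jG_j^\dagger$, whose rank is at most $\min\{N_i,M_1+M_2\}$, and let $M=\max\{M_1,M_2\}$. Since $K_j^{1-t}\succeq tI$, the first matrix in \eqref{eq:J} is $\succeq I+A/M$. By \eqref{eq:scale}, the first term is at least $f_i(s,t)-\min\{N_i,M_1+M_2\}\log M$. The nonzero eigenvalues of $G_jK_jG_j^\dagger$ are $\sigma^2/(1+\sigma^2)<1$, where $\sigma$ runs over the $m_{ji}$ nonzero singular values of $G_j$. Hence the subtracted term is at most $\hat m_{ji}$.
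\end{IEEEproof}

\begin{thm}
\label{thm:main}
Let $(R_1,R_2)\in\Ru$, and let $w_1,w_2$ be given by \eqref{eq:w}. The superposition scheme with distribution $P_s$ and sub-rates
\begin{equation}
\label{eq:sub}
r_{iu}=(R_i-n_i^*-w_i)^+,\qquad r_{iw}=(R_i-n_i^*)^+-r_{iu}
\end{equation}
achieves $((R_1-n_1^*)^+,(R_2-n_2^*)^+)$. Its rate region is therefore within $(n_1^*,n_2^*)$ bits, and a fortiori within $(n_1,n_2)$ bits, of both $\Ru$ and the capacity region.
\end{thm}

\begin{IEEEproof}
Since $w_i\ge0$, we have $0\le r_{iw}\le w_i$. Also $r_{iu}+(1-s)r_{iw}=(R_i-n_i^*-s\,w_i)^+$. Whenever this quantity is positive, Lemmas~\ref{lem:split} and~\ref{lem:gap} give
\[
r_{iu}+(1-s)r_{iw}+t\,r_{jw}\le R_i-s\,w_i+t\,w_j-n_i^*\le f_i(s,t)-n_i^*\le J_i(s,t).
\]
So Lemma~\ref{lem:inner} applies. The statement about the capacity region follows from Lemma~\ref{lem:outer}.
\end{IEEEproof}

\begin{rem}
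Theorem~\ref{thm:main} combines the single distribution of \cite[Theorem~2]{KV} with the gap of \cite[Theorem~3]{KV}. With single-antenna transmitters the gap is at most one bit per user. As in \cite{KV}, explicitness has a price: the non-explicit union over distributions in \cite{TT} has gap $(m_{21},m_{12})$, which can be smaller.
\end{rem}

\subsection{Reciprocity}

Exchanging each transmitter with its receiver gives the reverse channel, with $D_i^r=D_i^T$ and $G_i^r=G_j^T$. A superscript $r$ marks its quantities. Its gap constant \eqref{eq:nstar} is
\[
m_i^*=\min\{M_i,N_1+N_2\}\log\max\{N_1,N_2\}+m_{ij}\log(1+1/N_j).
\]

\begin{thm}
\label{thm:rec}
The forward and reverse channels have the same outer bound $\Ru$. Consequently $\mathcal{C}^r$ is within $(m_1^*,m_2^*)$ bits of $\mathcal{C}$, and $\mathcal{C}$ is within $(n_1^*,n_2^*)$ bits of $\mathcal{C}^r$.
\end{thm}

\begin{IEEEproof}
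Let $c_i=\log\det(I+G_iG_i^\dagger)$, so that $c_i^r=c_j$. Define
\[
B_i(s,t)=\begin{bmatrix}D_i& t\,G_j\\ s\,G_i&0\end{bmatrix}.
\]
Take the Schur complement of the lower right block of $I+B_iB_i^\dagger$ and use $I-G_i^\dagger(I+G_iG_i^\dagger)^{-1}G_i=K_i$. This gives
\begin{equation}
\label{eq:block}
\log\det\big(I+B_i(s,t)B_i(s,t)^\dagger\big)=f_i(s,t)+s\,c_i .
\end{equation}
Now $B_i^r(s,t)=B_i(t,s)^T$, and transposition preserves singular values. Hence $f_i^r(s,t)+s\,c_j=f_i(t,s)+t\,c_i$. If $(w_1,w_2)$ is a forward split of $(R_1,R_2)$, then $w_i^r=c_j-w_j$ is a reverse split, because
\[
R_i-s\,w_i^r+t\,w_j^r=(R_i-t\,w_i+s\,w_j)+t\,c_i-s\,c_j\le f_i(t,s)+t\,c_i-s\,c_j=f_i^r(s,t).
\]
By Lemma~\ref{lem:split} and symmetry, the outer bounds coincide. Apply Lemma~\ref{lem:outer} to one channel and Theorem~\ref{thm:main} to the other.
\end{IEEEproof}

In particular, every pair in either capacity region differs from some pair in the other by at most $\max\{m_i^*,n_i^*\}$ in coordinate $i$, which is \cite[Theorem~4]{KV}. Rank formulas play the role of \eqref{eq:block} in the linear deterministic MIMO IC \cite{Xu}.

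\section{Conclusion}
\label{sec:conc}

Once the leakage rates are retained in the converse, the outer bound for the MIMO IC has the same form as the decoding conditions of a superposition code. The constant-gap theorem then needs one entropy inequality, one union bound and one eigenvalue estimate, together with the formula \eqref{eq:w} for the split. Reversing the channel exchanges the two bits $s$ and $t$, which accounts for reciprocity.

\appendices

\section{Proof of Lemma~\ref{lem:inner}}
\label{app:code}

We use Shannon's threshold decoding argument \cite{Shannon}. Lower each positive sub-rate by an arbitrarily small amount, keeping it positive. The inequalities required in \eqref{eq:dec} become strict. By continuity they hold with some slack $2\gamma>0$ after the covariances in Definition~\ref{def:input} are multiplied by a factor slightly less than $1$. Below, $J_i$ and all densities refer to this scaled distribution.

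\emph{Code.} Draw $\lfloor2^{nr_{iw}}\rfloor$ words $W_i^n(b)$ and, for each $b$, draw $\lfloor2^{nr_{iu}}\rfloor$ words $U_i^n(b,p)$. All words are independent and have i.i.d.\ letters. Message $(b,p)$ is sent as $X_i^n(b,p)=W_i^n(b)+U_i^n(b,p)$, unless this word has energy above $n$, in which case zero is sent. By the law of large numbers this exception has vanishing probability, so we may ignore it when bounding the error.

\emph{Decoder.} Let $\phi$ be the conditional density of $Y_i^n$ given $(X_i^n,W_j^n)$, and let $\phi_{st}$ be its conditional density given $T_{st}^n$. A candidate at receiver $i$ is a triple $(b,p,b')$, where $b'$ is a public index of user $j$. It is accepted if, for all four $(s,t)$,
\[
L_{st}:=\frac{\phi\big(Y_i^n\,\big|\,X_i^n(b,p),W_j^n(b')\big)}{\phi_{st}\big(Y_i^n\,\big|\,T_{st}^n(b,b')\big)}>2^{n(J_i(s,t)-\gamma)} .
\]
The receiver outputs the pair $(b,p)$ of any accepted candidate, and declares an error if there is none.

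\emph{Error probability.} For the transmitted triple, $\log L_{st}$ is a sum of $n$ i.i.d.\ terms of mean $J_i(s,t)$. That triple is therefore accepted with probability tending to one.

Now take a candidate of type $(s,t)$ whose pair $(b,p)$ is wrong. The words it shares with the transmitted signals are exactly those in $T_{st}^n$, and its other words are independent of the transmitted words and the noise. Given the candidate's words, $Y_i^n$ thus has density $\phi_{st}(\,\cdot\,|T_{st}^n)$. Hence $\mathbb{E}L_{st}=1$, and by Markov's inequality the candidate is accepted with probability at most $2^{-n(J_i(s,t)-\gamma)}$.

There are at most $2^{n(r_{iu}+(1-s)r_{iw}+t\,r_{jw})}$ such candidates, and there are none if $r_{iu}+(1-s)r_{iw}=0$. So some wrong pair is accepted with probability at most $4\cdot2^{-n\gamma}$. The sum of the two error probabilities, averaged over codebooks, tends to zero, and hence it does so for some sequence of codebooks. \hfill\IEEEQED

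\section{The Rate Regions of Karmakar and Varanasi}
\label{app:orig}

Theorems~2 and~3 of \cite{KV} are phrased in terms of the following regions. For a distribution $P$, put $\kappa_i=I(W_i;Y_j|X_j)$. The HK region $\mathcal{R}^e(P)$ consists of the nonnegative pairs that satisfy \eqref{eq:seven} with $J_i$ in place of $f_i$, together with $R_i\le J_i(1,0)+\kappa_i$. The distribution $P_{s_i}$ is $P_s$ with $W_i$ made constant and the law of $X_i$ unchanged. The polygon $\mathcal{R}_a$ is obtained from $\Ru$ by subtracting $n_i$ from the bound on $R_i$, subtracting $\alpha n_1^*+\beta n_2^*$ from each of the other five bounds on $\alpha R_1+\beta R_2$, and taking positive parts.

\begin{prop}
(a) $\mathcal{R}^e(P_s)$ contains $\mathcal{R}_a$ and is within $(n_1,n_2)$ bits of $\Ru$. (b) $\mathcal{R}^e(P_s)\cup\mathcal{R}^e(P_{s_1})\cup\mathcal{R}^e(P_{s_2})$ is within $(n_1^*,n_2^*)$ bits of $\Ru$.
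\end{prop}

\begin{IEEEproof}
For each of the three distributions, the chain rule gives $\kappa_i\le J_j(1,1)\le J_j(0,1)$, $J_i(1,0)\le J_i(1,1)$ and $J_i(0,0)\le J_i(0,1)$. Hence a pair with a zero coordinate lies in $\mathcal{R}^e(P)$ as soon as it meets the single-rate bounds.

(a) The two estimates in the proof of Lemma~\ref{lem:gap} also give
\[
J_i(1,0)\ge a_i-m_{ii}\log M_i-\hat m_{ji},\qquad \kappa_i\ge c_i-m_{ij}\log(M_i+1).
\]
By \eqref{eq:block}, $a_i+c_i=\log\det(I+D_i^\dagger D_i+G_i^\dagger G_i)\ge d_i$. So both single-rate bounds of user $i$ are at least $(d_i-n_i)^+$. They are therefore met by every pair in $\mathcal{R}_a$ and by every pair of $\Ru$ shifted by $(n_1,n_2)$. If both coordinates of such a pair are positive, Lemma~\ref{lem:gap} gives the other five bounds.

(b) Shift a pair of $\Ru$ by $(n_1^*,n_2^*)$. If coordinate $j$ is zero, the pair lies in $\mathcal{R}^e(P_{s_i})$, where both single-rate bounds of user $i$ equal $J_i(0,0)\ge(d_i-n_i^*)^+$. Otherwise, by Lemma~\ref{lem:gap}, the pair satisfies \eqref{eq:seven} with $J_i$ in place of $f_i$. Lemma~2 of \cite{CMG} states that every such pair lies in the union of the three regions.
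\end{IEEEproof}

\begin{rem}
Theorem~2 of \cite{KV} attributes the gap $(n_1,n_2)$ to $\mathcal{R}_a$ itself. For pairs of $\mathcal{C}$ with $R_1\ge n_1$ and $R_2\ge n_2$, this is immediate from Lemma~\ref{lem:outer}. For other pairs it can fail under Definition~\ref{def:gap}. Take a scalar channel with $|D_1|$ large and the other three gains small and nonzero, so that $n_1=2$ and $n_1^*=n_2^*=1$. Then $(d_1,0)\in\mathcal{C}$, but the bound on $R_1+2R_2$ in $\mathcal{R}_a$ is close to $d_1-3$, which excludes $(d_1-2,0)$. The statements about the coding schemes are unaffected: Theorem~\ref{thm:main} and the proposition cover all pairs.
\end{rem}

\end{document}
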